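\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MF}{\mathcal{M}_F}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Compact support for stochastic fast diffusion]{A sharp compact support criterion for the stochastic fast diffusion equation}
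\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of $\partial_t u=\partial_x^2(u^m)+\sigma(u)\dot W$ on the line, where $0<m<1$ and $\dot W$ is space-time white noise. Without noise, solutions become positive everywhere at once. We show that noise can confine them, and we determine when it does. For $\sigma(u)=u^\gamma$ with $0<\gamma<1+m/2$, solutions exist, and they have the compact support property if and only if $\gamma<(m+1)/2$. In that case the radius of the range has a tail of exact order $R^{-1-1/(m+1-2\gamma)}$. For more general regular $\sigma$, the criterion is the convergence of $\int_{0+}z^m\sigma(z)^{-2}dz$.

The results hold for every solution. The proofs compare the drift of a weighted mass with its quadratic variation, and use neither uniqueness nor a comparison principle.
\end{abstract}

\maketitle
\tableofcontents

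\section{Introduction}

Diffusion carries mass into regions of low density, and a multiplicative noise which is not Lipschitz at zero tends to destroy it there. For linear diffusion, a strong enough noise is known to keep the support of the solution bounded. This paper asks whether noise can still do so when the diffusivity becomes infinite at zero density.

We first recall the linear theory. Consider non-negative solutions of the stochastic heat equation
\begin{equation}\label{eq_SHE}
\partial_t u=\partial_x^2u+\sigma(u)\dot W,\qquad t>0,\ x\in\R,
\end{equation}
with compactly supported initial data. A solution has the \emph{compact support property} (CSP) if, almost surely, $\bigcup_{t\le T}\supp u(t,\cdot)$ is bounded for every $T$. For $\sigma(u)=u^\gamma$, the CSP was proved by Iscoe \cite{I88} in the super-Brownian case $\gamma=1/2$, by Shiga \cite{S94} for $\gamma<1/2$, and by Mueller and Perkins \cite{MP92} for all $\gamma<1$. Mueller \cite{M91} showed that it fails for $\gamma\ge1$. Krylov \cite{K97} treated general linear second order operators. Later work covers coloured noise \cite{HKY23}, stable noise \cite{H25}, irregular drifts \cite{MW26} and initial data with unbounded support \cite{HKY26}, and Hughes and Ortgiese \cite{HO26} proved compactness at almost all times for lattice systems. Han, Kim and Yi \cite{HKY24} studied logarithmic corrections to $\sigma(u)=u$, and predicted that the exact condition for the CSP in \eqref{eq_SHE} is $\sum_k (e^{-k}/\sigma(e^{-k}))^2<\infty$. In all of these works the spatial operator is linear.

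Our subject is the \emph{stochastic fast diffusion equation}
\begin{equation}\label{eq_FDE}
\partial_t u=\partial_x^2(u^m)+\sigma(u)\dot W,\qquad t>0,\ x\in\R,\qquad 0<m<1.
\end{equation}
When $\sigma=0$, a solution with non-zero, compactly supported data immediately develops tails of order $(t/x^2)^{1/(1-m)}$; see \cite{HP85}. Finite speed of propagation has been proved for stochastic equations with $m>1$ and various noises \cite{BR12,G13,FG15,GSU26}, but there it already holds without noise. For $m<1$, work on qualitative behaviour has concentrated on extinction, for example in \cite{BDR09}. With multiplicative space-time white noise, solutions were constructed by Dareiotis, Gerencs\'er and Gess \cite{DGG21} for $m>1$ on a bounded interval. To our knowledge, it was not known whether any noise coefficient gives \eqref{eq_FDE} the CSP.

We construct solutions of \eqref{eq_FDE}, and show that for $\sigma(u)=u^\gamma$ the CSP holds exactly when $\gamma<(m+1)/2$. Behind this threshold is an integral test, whose formal case $m=1$ is the condition predicted in \cite{HKY24}. It is instructive to compare the noise $u^\gamma\dot W$ with a deterministic absorption term $-u^\gamma$. The latter confines solutions exactly when $\gamma<m$; see \cite{Ka87}. The two thresholds agree for the heat equation, but not for fast diffusion. If $m\le\gamma<(m+1)/2$, a noise which preserves mass locally in the mean confines the solution, whereas absorption with the same exponent does not.

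We do not address uniqueness for \eqref{eq_FDE}, nor continuity of its solutions. Our theorems apply to all solutions in a weak, measure-valued sense. In particular, the tools of the linear theory, such as mild formulations, duality and H\"older estimates, are not used.

\section{Main results}

Throughout, $m\in(0,1)$ is fixed and $\sigma:\R_+\to\R_+$ is continuous with $\sigma(0)=0$. Let $\MF$ be the space of finite measures on $\R$ with the weak topology, and write $X(\phi)=\int\phi\,dX$. Filtrations satisfy the usual conditions.

\begin{definition}\label{def_sol}
Let $W$ be an $(\cF_t)$-white noise on $\R_+\times\R$. A \emph{solution} of \eqref{eq_FDE} is a continuous, adapted, $\MF$-valued process $X$ with the following properties.
\begin{itemize}
\item[(i)] There is a predictable field $u\ge0$ such that, almost surely, $X_t(dx)=u(t,x)dx$ for a.e.\ $t$, and $\int_0^T\!\int\sigma(u)^2dx\,dt<\infty$ for all $T$.
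\item[(ii)] For every $\phi\in C_c^2(\R)$, almost surely, for all $t\geq0$,
\begin{equation}\label{eq_weak}
X_t(\phi)=X_0(\phi)+\int_0^t\!\!\int\phi''u^m\,dx\,ds+\int_0^t\!\!\int\phi\,\sigma(u)\,W(ds,dx).
\end{equation}
\end{itemize}
\end{definition}

Initial states are deterministic in this section, although random ones will arise in the proofs. For existence we need a growth condition.

\begin{assumption}\label{as_growth}
There are $C<\infty$ and $q\in(m+1,m+2)$ such that $\sigma(z)^2\le C(1+z^q)$ for all $z\ge0$.
\end{assumption}

\begin{proposition}\label{prop_exist}
Under Assumption~\ref{as_growth}, for every $X_0\in\MF$ there is a filtered probability space carrying a solution of \eqref{eq_FDE} started from $X_0$.
\end{proposition}

For a solution $X$, let $Z_t=X_t(\R)$ be the total mass and $\zeta=\inf\{t:Z_t=0\}$ the extinction time. The space-time support and the radius of the range are
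\[
\cG=\mathrm{cl}\{(t,x):x\in\supp X_t\},\qquad \cR=\sup\{|x|:(t,x)\in\cG\}.
\]

The relevant measure of the strength of the noise comes from scaling. A bump of height $z$ and width $r$ is flattened by diffusion in time $r^2z^{1-m}$. During this time its mass $zr$ acquires a variance $\sigma(z)^2r^3z^{1-m}$. The noise therefore dominates when $r$ exceeds the length $z^{m+1}/\sigma(z)^2$. Our criterion is that these lengths be summable over dyadic heights.

\begin{assumption}\label{as_strong}
There are $z_0>0$ and a non-decreasing $\rho:(0,z_0]\to(0,\infty)$ such that
\[
\sigma(z)^2\ge \frac{z^{m+1}}{\rho(z)}\quad\text{on }(0,z_0],\qquad \int_0^{z_0}\frac{\rho(z)}{z}\,dz<\infty .
\]
\end{assumption}

\begin{theorem}\label{thm_compact}
Suppose Assumption~\ref{as_strong} holds, and let $X$ be a solution with compactly supported initial state. Then $\cG$ is almost surely compact. That is, $\cR<\infty$ and $\zeta<\infty$ almost surely.
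\end{theorem}

In the opposite case the CSP fails instantly and in every region.

\begin{assumption}\label{as_weak}
There are $z_0>0$ and a non-decreasing $\rho:(0,z_0]\to(0,\infty)$, with $\rho(z)/z$ non-increasing, such that
\[
\sigma(z)^2\le \frac{z^{m+1}}{\rho(z)}\quad\text{on }(0,z_0],\qquad \int_0^{z_0}\frac{\rho(z)}{z}\,dz=\infty .
\]
\end{assumption}

\begin{theorem}\label{thm_full}
Suppose Assumptions~\ref{as_growth} and~\ref{as_weak} hold, and let $X$ be a solution with $X_0\neq0$. Then almost surely $\zeta>0$, and $\supp X_t=\R$ for all $t$ in a dense $G_\delta$ subset of $[0,\zeta)$. In particular, $\cG$ is the closure of $[0,\zeta)\times\R$.
\end{theorem}

We make no claim about pointwise positivity in Theorem~\ref{thm_full}. The two theorems give the following characterization. In part (a) one takes $\rho(z)=z^{(m+1-2\gamma)_+}$, and in part (b) one takes $\rho(z)=z^{m+1}/\sigma(z)^2$.

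\begin{corollary}\label{cor_test}
Let $X$ be a solution with non-zero, compactly supported initial state.

(a) If $\sigma(z)=z^\gamma$ with $0<\gamma<1+m/2$, then $X$ has the CSP if and only if $\gamma<(m+1)/2$.

(b) Suppose Assumption~\ref{as_growth} holds, and that on some interval $(0,z_0]$ the function $\sigma$ is positive, $\sigma(z)^2/z^m$ is non-decreasing and $\sigma(z)^2/z^{m+1}$ is non-increasing. Then $X$ has the CSP if and only if
\[
\int_{0}^{z_0}\frac{z^m}{\sigma(z)^2}\,dz<\infty .
\]
\end{corollary}

For example, the CSP fails for $\sigma(z)=\lambda z^{(m+1)/2}$, however large $\lambda$ is. If $\sigma(z)=z^{(m+1)/2}\log^{b}(1/z)$ near zero, it holds exactly when $b>1/2$.

Our last result gives the size of the range in the power case.

\begin{theorem}\label{thm_tail}
Let $\sigma(z)=z^\gamma$ with $0<\gamma<(m+1)/2$, and put $\alpha=1+\frac1{m+1-2\gamma}$. There are constants $0<c<C<\infty$, depending only on $m$ and $\gamma$, such that every solution with compactly supported initial state satisfies
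\[
cZ_0\le\liminf_{R\to\infty}R^\alpha\,\bP(\cR>R)\le\limsup_{R\to\infty}R^\alpha\,\bP(\cR>R)\le CZ_0 .
\]
\end{theorem}

Formally setting $m=1$ and $\gamma=1/2$ gives Iscoe's exponent $\alpha=2$ for super-Brownian motion \cite{I88}.

We now describe the proofs. Let $Y$ be the mass in a window of length $r$, measured with a smooth cut-off. With the cut-offs of Herrero and Pierre \cite{HP85}, the drift of $Y$ is $O(r^{-1-m}Y^m)$. If the quadratic variation of $Y$ grew at a rate much larger than $r^{-1-m}Y^{1+m}$, then a concave power $Y^p$ would be a supermartingale. Lower bounds on the quadratic variation of a mass process by a power of the process itself are used for linear motions in \cite{BMP10,HO26,HKY26}. Here such a bound can fail in two ways. First, the mass may sit in thin spikes. These dissipate $H^{-1}$ energy quickly, and in one dimension the local $H^{-1}$ norm of a positive measure is comparable to its mass, so the dissipation can stand in for the missing variance. Second, the mass may sit at the edge of the window. We then charge the loss to the neighbouring windows. This gives a recursion along a chain of shrinking windows, in the manner of De Giorgi's iteration. The integral test says that the chain has finite length.

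For the converse we subtract $H^{-1}$ energies from the square of a weighted mass. The weight increases steeply towards a supposed gap in the support, at a rate dictated by $\rho$. The integral test now says that the weight does not blow up before reaching the gap. The resulting functional defines a front which advances at an arbitrarily large speed, so the gap cannot last.

The remaining sections are as follows.
\begin{itemize}
\item Section~\ref{s_prel} constructs solutions and proves the energy inequality.
\item Section~\ref{s_window} estimates the mass in one window and in a chain of windows.
\item Section~\ref{s_gap} studies the mass next to a gap in the support.
\item Section~\ref{s_proofs} deduces Theorems~\ref{thm_compact}, \ref{thm_full} and~\ref{thm_tail}.
\end{itemize}

\section{Preliminaries}\label{s_prel}

Constants $c,C$ may change from line to line. We fix an even, smooth probability density $\varphi$ supported in $[-1,1]$, and put $\varphi_\eta=\eta^{-1}\varphi(\cdot/\eta)$. We often use H\"older's inequality in the form
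\begin{equation}\label{eq_holder}
\int_If^m\,dx\le|I|^{1-m}\Big(\int_If\,dx\Big)^m,\qquad f\ge0.
\end{equation}

\subsection{Existence of solutions}
We approximate by lattice systems. The estimate \eqref{eq_besov} below plays the part that the Stroock--Varopoulos inequality plays in \cite{DGG21}.

\begin{proof}[Proof of Proposition~\ref{prop_exist}]
Let $n\ge2$ and $\eps=1/n$. Regard $\eps\Z\cap[-n,n)$ as a discrete circle, with Laplacian $\Delta_\eps f(x)=\eps^{-2}(f(x+\eps)+f(x-\eps)-2f(x))$. With independent Brownian motions $B(x)$, consider
\[
du^n_t(x)=\Delta_\eps\big((u^n_t)^m\big)(x)\,dt+\eps^{-1/2}\sigma(u_t^n(x))\,dB_t(x),\qquad u^n_0(x)=\eps^{-1}X_0([x,x+\eps)).
\]
If $u^n$ is replaced by its positive part in the coefficients, these are continuous, so a weak solution exists up to explosion. A coordinate is non-decreasing while it is negative, so all coordinates stay non-negative. Extend $u^n_t$ to a step function on $[-n,n)$, vanishing elsewhere, and let $X^n_t(dx)=u_t^n(x)dx$. The total mass $Z^n$ is a non-negative local martingale, which rules out explosion. For $L>Z_0$, let $\tau$ be the time at which $Z^n$ hits $L$. Then
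\begin{equation}\label{eq_apriori}
\bP(\tau<\infty)\le Z_0/L,\qquad \E\int_0^\tau\!\!\int\sigma(u^n)^2dx\,dt\le L^2 .
\end{equation}

\textbf{Step 1: estimates.} Let $h\in\eps\N$ with $h\le1$, and let $\delta_hf=f(\cdot+h)-f$ on the circle. The function $k(x)=(1-|x|/h)_+$ satisfies $\Delta_\eps k=(\eps h)^{-1}(\one_{\{h\}}+\one_{\{-h\}}-2\cdot\one_{\{0\}})$. Hence the process $\eps^2\sum_{x,y}k(x-y)u^n(x)u^n(y)$, which lies in $[0,(Z^n)^2]$, has drift
\[
-\frac2h\int\delta_hu^n\;\delta_h\big((u^n)^m\big)\,dx+\int\sigma(u^n)^2dx .
\]
By \eqref{eq_apriori},
\begin{equation}\label{eq_besov}
\E\int_0^\tau\!\!\int\delta_hu^n\;\delta_h\big((u^n)^m\big)\,dx\,dt\le hL^2 .
\end{equation}

We claim that for $\lambda\ge5L$,
\begin{equation}\label{eq_weaktype}
\E\int_0^\tau\!\!\int(u^n)^{m+1}\one\{u^n>\lambda\}\,dx\,dt\le CL^3/\lambda .
\end{equation}
Since $u^n\le L/\eps$ before $\tau$, we may assume $\lambda<L/\eps$. Then $j=\lceil4L/(\lambda\eps)\rceil$ satisfies $j\eps\le5L/\lambda\le1$. At most $j/2$ sites have $u^n>\lambda/2$. So at a site where $u^n>\lambda$, the integrand in \eqref{eq_besov} is at least $c(u^n)^{m+1}$ for at least half of the values $h=\eps,\dots,j\eps$. Averaging \eqref{eq_besov} over these values proves \eqref{eq_weaktype}. Fix $q'\in(q,m+2)$. Summing \eqref{eq_weaktype} over dyadic $\lambda$ and using \eqref{eq_apriori}, we find that
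\begin{equation}\label{eq_Lq}
\int_0^T\!\!\int_{-R}^R(u^n)^{q'}dx\,dt,\quad n\ge2,\quad\text{is tight for all }T,R<\infty.
\end{equation}

\textbf{Step 2: tightness.} Let $\phi\in C_c^2$. Before $\tau$, the drift of $X^n(\phi)$ is bounded by $C_\phi L^m$. By Assumption~\ref{as_growth}, H\"older's inequality and \eqref{eq_Lq}, its quadratic variation is H\"older continuous on $[0,T]$ of order $1-q/q'$, with a tight H\"older constant. By the Dubins--Schwarz theorem, $X^n(\phi)$ is tight in $C(\R_+)$.

Next let $\phi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $R\geq1$ and large $n$, the drift of $X^n(\phi(\cdot/R))$ before $\tau$ is at most $CR^{-1-m}L^m$, by \eqref{eq_holder}. The maximal inequality for non-negative supermartingales gives
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\bP\Big(\sup_{t\le T}X^n_t(\{|x|>2R\})>\eta\Big)=0,\qquad \eta>0 .
\]
By Jakubowski's criterion \cite{J86}, this compact containment and the tightness of the projections imply that $(X^n)$ is tight in $C(\R_+,\MF)$.

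For $a,b\ge0$ we have $m(a-b)^2\le(a-b)(a^m-b^m)(a+b)^{1-m}$. So \eqref{eq_besov} and the Cauchy--Schwarz inequality give $\E\int_0^{T\wedge\tau}\!\int_{-R}^R|\delta_hu^n|\le C_{L,R,T}\sqrt h$. A general shift is controlled by the two adjacent lattice shifts. Hence, for $\eta\le1/2$ and large $n$,
\[
\E\int_0^{T\wedge\tau}\!\!\int_{-R}^R|u_t^n-\varphi_\eta*X^n_t|\,dx\,dt\le C_{L,R,T}\sqrt{\eta+\eps}.
\]
For fixed $\eta$, the map $X^n\mapsto\varphi_\eta*X^n$ is continuous into $L^1_{\rm loc}(\R_+\times\R)$. Therefore $(u^n)$ is tight in that space.

\textbf{Step 3: the limit.} By Skorokhod's representation theorem, we may assume that $(X^n,u^n)\to(X,u)$ almost surely along a subsequence. Then $X_t(dx)=u(t,x)dx$ for a.e.\ $t$, and mollifying $X$ gives a version of $u$ which is predictable in the filtration of $X$. By \eqref{eq_Lq} and Vitali's theorem, $(u^n)^m\to u^m$ and $\sigma(u^n)^2\to\sigma(u)^2$ in $L^1_{\rm loc}$, in probability. Fatou's lemma and \eqref{eq_apriori} give property (i).

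For $\phi\in C_c^2$, the martingale part of $X^n(\phi)$ and its quadratic variation converge locally uniformly in probability to
\[
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^t\!\!\int\phi''u^m\,dx\,ds\qquad\text{and}\qquad\int_0^t\!\!\int\phi^2\sigma(u)^2dx\,ds .
\]
Such limits of continuous local martingales are continuous local martingales, so $M(\phi)$ is one, with the second process as its quadratic variation. As in \cite{KS88}, extend $M$ to a martingale measure, take an independent white noise $W'$, and set $W=\sigma(u)^{-1}\one\{\sigma(u)>0\}M+\one\{\sigma(u)=0\}W'$. This is a white noise for which \eqref{eq_weak} holds.
\end{proof}

\subsection{Elementary properties}
From now on $X$ is any solution, and $X_0$ may be random. If $\tau$ is a bounded stopping time and $E\in\cF_\tau$, then $(\one_EX_{\tau+t})_{t\ge0}$ is a solution for the shifted noise and filtration. The reflection of a solution in space is also a solution.

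Apply \eqref{eq_weak} to $\phi(\cdot/R)$, where $\phi=1$ near the origin. By \eqref{eq_holder} the drift is $O(R^{-1-m}Z_t^m)$. Letting $R\to\infty$ shows that $Z$ is a continuous non-negative local martingale. Hence $X_t=0$ for $t\ge\zeta$, and
\begin{equation}\label{eq_max}
\bP\big(\sup\nolimits_tZ_t\ge L\big)\le\E[Z_0]/L .
\end{equation}
A similar truncation extends \eqref{eq_weak} to $\phi\in C^2$ such that $\phi$, $\phi'$ and $\phi''$ decay exponentially.

For an open set $U$, the map $t\mapsto X_t(U)$ is lower semicontinuous, and
\[
T_U=\inf\{t\ge0:X_t(U)>0\}
\]
is a stopping time. If $X_0(U)=0$, then $X_t(U)=0$ for all $t\le T_U$. We write $T_R$ when $U=\{|x|>R\}$, so that $\{\cR>R\}=\{T_R<\infty\}$.

\subsection{An energy inequality}
For continuous processes, we write $dH\le b\,dt+dM$ if $M_t+\int_0^tb\,ds-H_t$ is non-decreasing. We usually suppress the time variable.

\begin{lemma}\label{lem_energy}
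Let $\psi\ge0$ be $C^2$, with $\psi$, $\psi'$ and $\psi''$ decaying exponentially. Let $\ell\in C^2$ satisfy $\ell'>0$, with $\ell'$ and $\ell''$ bounded on $\supp\psi$. Put
\[
K(x,y)=\psi(x)\psi(y)e^{-|\ell(x)-\ell(y)|},\qquad H_t=\iint K(x,y)X_t(dx)X_t(dy),
\]
and let $K_{xx}$ denote the classical second derivative off the diagonal. Then $\int\ell'\psi^2u^{m+1}dx$ is almost surely locally integrable in time, and
\[
dH\le\Big[2\iint K_{xx}(x,y)u(x)^mu(y)\,dx\,dy-4\int\ell'\psi^2u^{m+1}dx+\int\psi^2\sigma(u)^2dx\Big]dt+dM,
\]
where $dM=2\int X_t(K(x,\cdot))\,\sigma(u(t,x))\,W(dt,dx)$.
\end{lemma}

\begin{proof}
Let $\tilde K$ be a symmetric $C^2$ kernel whose derivatives of order at most two decay exponentially, and define $\tilde H$ and $\tilde M$ from $\tilde K$ as above. Then
\begin{equation}\label{eq_ito2}
d\tilde H=\Big[2\iint\partial_x^2\tilde K(x,y)u(x)^mu(y)\,dx\,dy+\int\tilde K(x,x)\sigma(u)^2dx\Big]dt+d\tilde M .
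\end{equation}
Indeed, for finite sums of products of $C_c^2$ functions this is It\^o's product rule. The general case follows by truncation and polynomial approximation in $C^2$.

Let $k(s)=e^{-|s|}$ and $k_\eta=k*\varphi_\eta$, so that $k_\eta''=k_\eta-2\varphi_\eta$. Apply \eqref{eq_ito2} to $\tilde K=\psi(x)\psi(y)k_\eta(\ell(x)-\ell(y))$. We have
\[
\partial_x^2\tilde K=R_\eta(x,y)-2\psi(x)\psi(y)\ell'(x)^2\varphi_\eta(\ell(x)-\ell(y)),
\]
where $|R_\eta|\le Ce^{-c|x|}$ and $R_\eta\to K_{xx}$ off the diagonal as $\eta\to0$. So, over any fixed time interval, all terms of \eqref{eq_ito2} converge in probability to the corresponding terms for $K$, except for the time integral of
\[
-4\int\psi(x)\ell'(x)u(x)^m\Big(\ell'(x)\int\varphi_\eta(\ell(x)-\ell(y))\psi(y)u(y)\,dy\Big)dx .
\]
The expression in parentheses is non-negative and tends to $\psi(x)u(x)$ at Lebesgue points. Fatou's lemma along a subsequence gives both claims on intervals with rational endpoints, and continuity extends them to all intervals.
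\end{proof}

\section{The mass in a window}\label{s_window}

\subsection{A single window}
Fix a smooth $\phi_0:\R\to[0,1]$ which equals $1$ on $[0,1]$ and has support in $(-\frac12,\frac32)$, and fix an integer $k\ge2/(1-m)$. For a closed interval $I$ of length $r$, let $\psi_I(x)=\phi_0((x-\min I)/r)^k$. Since $k-2\ge km$, the function $\psi=\psi_I$ satisfies
\begin{equation}\label{eq_cutoff}
|\psi''|+r^{-1}|\psi'|+r^{-2}\psi\le Cr^{-2}\psi^m .
\end{equation}
We attach to $I$ the processes
\[
y_t=X_t(I),\qquad Y_t=X_t(\psi_I),\qquad D_t=\int_I\big(\sigma(u)^2+r^{-1}u^{m+1}\big)dx .
\]
In this section every power of $Y$, including $Y^0$, is taken to be zero when $Y=0$.

\begin{lemma}\label{lem_window}
Let $p\in[1-m,1)$. There is $C=C(m,p)$ such that for every bounded stopping time $\tau$,
\[
\E[Y_\tau^p]+\E\int_0^\tau Y^{p-2}D\,dt\le C\Big(\E[Y_0^p]+r^{-1-m}\,\E\int_0^\tau Y^{p+m-1}dt\Big).
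\]
\end{lemma}

\begin{proof}
For $\eta>0$, let $\Theta_\eta=\E[(Y_0+\eta)^p]+r^{-1-m}\E\int_0^\tau Y^{p+m-1}dt$. By \eqref{eq_cutoff} and \eqref{eq_holder}, the drift of $Y$ is at most $Cr^{-1-m}Y^m$. Its quadratic variation has density $S=\int\psi^2\sigma(u)^2dx$. It\^o's formula for $(Y+\eta)^p$, localization and Fatou's lemma give
\begin{equation}\label{eq_w1}
\E[(Y_\tau+\eta)^p]+\frac{p(1-p)}2\,\E\int_0^\tau(Y+\eta)^{p-2}S\,dt\le C\Theta_\eta .
\end{equation}

Now use Lemma~\ref{lem_energy} with $\ell(x)=x/r$. Then $e^{-2}Y^2\le H\le Y^2$, and $|K_{xx}(x,y)|\le Cr^{-2}\psi(x)^m\psi(y)$ by \eqref{eq_cutoff}. Therefore
\[
dH\le\Big[Cr^{-1-m}Y^{1+m}-\frac4r\int\psi^2u^{m+1}dx+S\Big]dt+dM .
\]
The function $w\mapsto(w+\eta^2)^{p/2}$ is positive, increasing and concave, and its derivative at $H$ is comparable to $(Y+\eta)^{p-2}$. Apply It\^o's formula to it, drop the second order term, and bound the contribution of $S$ by \eqref{eq_w1}. This gives
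\[
\E\int_0^\tau(Y+\eta)^{p-2}\,\frac1r\int\psi^2u^{m+1}dx\,dt\le C\Theta_\eta .
\]
Add this to \eqref{eq_w1} and let $\eta\downarrow0$.
\end{proof}

The next lemma bounds $D$ from below when the window is long and its mass is small.

\begin{lemma}\label{lem_lower}
Suppose Assumption~\ref{as_strong} holds. Let $\theta\in(0,1)$ and $h\in(0,z_0]$ satisfy $\rho(h)\le\theta r$. Then for a.e.\ $t$ such that $y_t\le\theta hr$,
\[
D_t\ge\tfrac14\theta^{-m}r^{-1-m}y_t^{1+m}.
\]
\end{lemma}

\begin{proof}
Let $\bar u=y/r\le\theta h$, which we may assume is positive. If $\bar u/2\le z\le h$, then $\sigma(z)^2\ge z(\bar u/2)^m/(\theta r)$. If $z>h$, then $z^{m+1}/r\ge z(\bar u/\theta)^m/r$. So on $\{u\ge\bar u/2\}$ the integrand of $D$ is at least $\frac12\theta^{-m}r^{-1}\bar u^mu$. This set carries at least half of the mass $y$.
\end{proof}

\subsection{A chain of windows}

\begin{proposition}\label{prop_chain}
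Let $p=1-m/2$. There are $\theta\in(0,1)$ and $C<\infty$, depending only on $m$, with the following property. Suppose Assumption~\ref{as_strong} holds, and let $h\in(0,z_0]$ and $r>0$ satisfy
\begin{equation}\label{eq_rh}
\sum_{j\ge0}\rho(2^{-j}h)\le\theta r .
\end{equation}
If $X_0$ is supported in $[-r/2,r/2]$, then $\bP(\cR>4r)\le C(hr)^{-p}\,\E[Z_0^p]$.
\end{proposition}

\begin{proof}
Write $a=\E[Z_0^p]$, which we may assume finite, and $\beta=p+m-1=m/2$. Define
\[
\bar r_0=r,\qquad\bar r_j=\max\{\bar r_{j-1}/2,\ \rho(2^{-j}h)/\theta\},\quad j\ge1.
\]
Then $\bar r_{j-1}/2\le\bar r_j\le\bar r_{j-1}$. Bounding the maximum by the sum and using \eqref{eq_rh} gives $\sum_{j\ge1}\bar r_j\le3r$.

\textbf{Step 1: the windows.} Fix $N\ge1$. For $n\in\Z$ put
\[
r_n=\bar r_{|n|\wedge N},\qquad h_n=2^{-(|n|\wedge N)}h,\qquad\delta_n=\theta h_nr_n .
\]
Then $\rho(h_n)\le\theta r_n$ and $\delta_n\ge4^{-|n|}\delta_0$. Tile $\R$ by consecutive closed intervals $I_n$ of lengths $r_n$, with $I_0=[-r/2,r/2]$. Let $y^n$, $Y^n$ and $D^n$ be the processes attached to $I_n$. Adjacent lengths differ by a factor of at most two, so
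\begin{equation}\label{eq_neigh}
y^n\le Y^n\le y^{n-1}+y^n+y^{n+1}.
\end{equation}
The numbers $a_n=\E[(Y_0^n)^p]$ are at most $a$, and they vanish for $|n|\ge2$.

Let $\tau_N=\inf\{t:Y^n_t\ge\delta_n\text{ for some }n\}$. The measures $X_t$ are uniformly tight on bounded time intervals, and $\delta_n\ge\delta_N$. So only finitely many of the $Y^n$ reach their thresholds in bounded time. Hence, if $\tau_N<\infty$, then $Y^n_{\tau_N}\ge\delta_n$ for some $n$.

\textbf{Step 2: the recursion.} Fix $T<\infty$, let $\tau=\tau_N\wedge T$, and put
\[
Q_n=r_n^{-1-m}\,\E\int_0^\tau(y^n)^\beta dt,\qquad\hat Q_n=r_n^{-1-m}\,\E\int_0^\tau(Y^n)^\beta dt .
\]
The sequence $(Q_n)$ is bounded by $Tr_N^{-1-m}\delta_0^\beta$. By \eqref{eq_neigh}, $\hat Q_n\le4(Q_{n-1}+Q_n+Q_{n+1})$.

Let $\eta\in(0,1)$. If $y^n\le\eta Y^n$, then $(y^n)^\beta\le\eta^\beta(Y^n)^\beta$. For a.e.\ $t<\tau$ with $y^n>\eta Y^n$, Lemma~\ref{lem_lower} gives
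\[
r_n^{-1-m}(y^n)^\beta\le4\theta^m(y^n)^{p-2}D^n\le4\theta^m\eta^{-2}(Y^n)^{p-2}D^n .
\]
So Lemma~\ref{lem_window} yields $Q_n\le\eta^\beta\hat Q_n+C\theta^m\eta^{-2}(a_n+\hat Q_n)$. Choose first $\eta$ and then $\theta$, depending only on $m$, so small that
\[
Q_n\le\tfrac1{20}(a_n+Q_{n-1}+Q_n+Q_{n+1}),\qquad n\in\Z .
\]
Fix $j\in\Z$, multiply by $w_n=8^{-|n-j|}$ and sum over $n$. The sums are finite and $w_{n-1}+w_n+w_{n+1}\le17w_n$. Hence
\[
Q_j\le\sum_nw_nQ_n\le\frac13\sum_nw_na_n\le C8^{-|j|}a .
\]
Another application of Lemma~\ref{lem_window} gives
\begin{equation}\label{eq_decay}
\E\big[(Y^n_{\tau_N\wedge T})^p\big]\le C8^{-|n|}a,
\end{equation}
where $C$ does not depend on $N$ or $T$.

\textbf{Step 3: conclusion.} By Step 1, Markov's inequality and \eqref{eq_decay},
\[
\bP(\tau_N<\infty)\le C\sum_n\delta_n^{-p}8^{-|n|}a\le C(hr)^{-p}a .
\]
By Fatou's lemma, the event $E=\{\tau_N=\infty\text{ for infinitely many }N\}$ satisfies $\bP(E^c)\le C(hr)^{-p}a$. The set $U=\{|x|>4r\}$ is covered by the $I_n$ with $|n|>N$. So \eqref{eq_decay} gives
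\[
\E\sum_{N\ge1}\one\{\tau_N=\infty\}X_T(U)^p\le C\sum_{N\geq1}8^{-N}a<\infty .
\]
Thus $X_T(U)=0$ almost surely on $E$. This holds for all rational $T$, and then for all $T$ by lower semicontinuity. Hence $\cR\le4r$ almost surely on $E$.
\end{proof}

\section{The mass next to a gap}\label{s_gap}

\subsection{A corrected weighted mass}
Fix an interval $J=(a,b)$ with $X_0(J)=0$. In this subsection all statements concern times $t\le T_J$, all spatial integrals are over $(-\infty,a]$, and $v=u\one_{(-\infty,a]}$. Let $\ell\in C^2(\R)$, put $\kappa=\ell'$ and $\psi=e^\ell$, and assume that
\begin{equation}\label{eq_kappa}
\inf\kappa>0,\qquad0\le\kappa'\le\kappa^2 .
\end{equation}
For $j\ge1$, let $K^j(x,y)=\psi(x)\psi(y)e^{-j|\ell(x)-\ell(y)|}$. Define
\begin{gather*}
Y=\int\psi\,dX,\qquad H^j=\iint K^j\,dX\,dX,\qquad S=\int\psi^2\sigma(v)^2dx,\qquad A=\int\kappa^2\psi v^mdx,\\
G=\int\kappa\psi^2v^{m+1}dx,\qquad G^j=\int\kappa\psi^2v^{m+1}\one\{v\ge j\kappa Z\}\,dx .
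\end{gather*}

Let $\chi$ be a smooth cut-off equal to $1$ near $(-\infty,a]$ and to $0$ near $[b,\infty)$. We may apply \eqref{eq_weak} to $\chi\psi$, and Lemma~\ref{lem_energy} to the pair $(\chi\psi,j\ell)$. The cut-off contributes nothing, because $X_t(J)=0$. In particular, $G<\infty$ for a.e.\ $t$. Since $\psi''\ge\kappa^2\psi$,
\begin{equation}\label{eq_Y2}
d(Y^2)\ge(2YA+S)\,dt+2Y\int\psi\sigma(v)\,W(dt,dx).
\end{equation}
Off the diagonal,
\begin{equation}\label{eq_Kxx}
K^j_{xx}=K^j\big((1\pm j)^2\kappa(x)^2+(1\pm j)\kappa'(x)\big)\le(j+1)(j+2)\kappa(x)^2K^j .
\end{equation}
Write $M^j$ for the local martingale attached to $H^j$ in Lemma~\ref{lem_energy}. For $j=1$ we get
\begin{equation}\label{eq_H1}
dH^1\le(12YA-4G+S)\,dt+dM^1 .
\end{equation}
The energies with large $j$ serve to control high peaks of the solution.

\begin{lemma}\label{lem_fine}
There is $c=c(m)>0$ such that $dH^j\le(28G-cjG^j+S)\,dt+dM^j$ for all $j\ge8$.
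\end{lemma}

\begin{proof}
Use the variables $s=\ell(x)$ and $s'=\ell(y)$, and put $f(s)=e^{2s/(m+1)}v(x)$. Then $\int f^{m+1}ds=G$, and
\[
\psi(x)\psi(y)v(x)^mv(y)=e^{\frac{1-m}{1+m}(s-s')}f(s)^mf(s').
\]
By \eqref{eq_kappa}, $\kappa(x)/\kappa(y)\le e^{|s-s'|}$. Let $\bar f$ be the convolution of $f$ with the probability density $\frac{j-2}2e^{-(j-2)|s|}$. Then \eqref{eq_Kxx} gives
\begin{equation}\label{eq_conv}
\iint K^j_{xx}\,v(x)^mv(y)\,dx\,dy\le\frac{2(j+1)(j+2)}{j-2}\int f^m\bar f\,ds\le2(j+7)\int f^m\bar f\,ds .
\end{equation}
Since $j-2\ge3$, we also have
\[
\bar f(s)\le\frac j2\int e^{-(j-2)|s-s'|}e^{2s'/(m+1)}\kappa(y)v(y)\,dy\le\frac j2e^{2s/(m+1)}\kappa(x)Z .
\]
So $\bar f\le f/2$ wherever $v\ge j\kappa Z$. Young's inequality is strict in that range, and by homogeneity
\[
f^m\bar f\le\frac m{m+1}f^{m+1}+\frac1{m+1}\bar f^{\,m+1}-cf^{m+1}\one\{\bar f\le f/2\}.
\]
As $\int\bar f^{\,m+1}ds\le G$, it follows that $\int f^m\bar f\,ds\le G-cG^j$. By Lemma~\ref{lem_energy} and \eqref{eq_conv}, the drift of $H^j$ is at most $4(j+7)(G-cG^j)-4jG+S$. This proves the lemma.
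\end{proof}

\begin{proposition}\label{prop_V}
Let $q\in(m+1,m+2)$ and $\mu=m+2-q$. There are a constant $c_1=c_1(m,q)>0$ and a continuous semimartingale $V$ on $[0,T_J]$, with $\frac78Y^2\le V\le Y^2$, for which the following holds. Put
\[
B=YA+\tfrac1{12}G+c_1Z^{\mu-1}\int\kappa^\mu\psi^2v^q\,dx,
\]
with $B=0$ when $Z=0$. Let $F\in C^2(0,\infty)$ satisfy $F'>0$ and $F''(w)\ge-\frac32F'(w)/w$. On any stochastic interval in $[0,T_J]$ on which $Y>0$ and $S\le B/7$, the process
\[
F(V_t)-\frac12\int^tF'(V)B\,ds
\]
is a local submartingale. In particular, $V^{-1/2}$ is a local supermartingale there.
\end{proposition}

\begin{proof}
Sums over $j$ run over $j=8,16,32,\dots$. Choose $\eps>0$ with $28\eps\sum_jj^{-\mu}=\frac16$, and set
\[
V=Y^2-\tfrac1{12}H^1-\eps\sum_jj^{-\mu}H^j .
\]
We have $0\le H^j\le Y^2$, and the coefficients of the energies sum to less than $\frac18$. This gives the bounds on $V$. Combining \eqref{eq_Y2}, \eqref{eq_H1} and Lemma~\ref{lem_fine}, and dropping a non-negative multiple of $S$, we get
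\begin{equation}\label{eq_dV}
dV\ge\Big(YA+\tfrac16G+c\eps\sum_jj^{1-\mu}G^j\Big)dt+dM .
\end{equation}
Here $dM=\int g\,\sigma(v)W(dt,dx)$ for a field $g$ with $0\le g\le2\psi Y$, because $0\le\int K^j(x,y)X(dy)\le\psi(x)Y$. To justify \eqref{eq_dV}, apply it to finite partial sums. Then pass to the limit, by monotone convergence in the drift and dominated convergence in the stochastic integral. In particular, $V$ is a semimartingale and $d\langle V\rangle\le4Y^2S\,dt$.

For $w\ge0$ we have $1+\sum_jj^{1-\mu}\one\{w\ge j\}\ge w^{1-\mu}/8$. Taking $w=v/(\kappa Z)$ gives
\[
G+\sum_jj^{1-\mu}G^j\ge\frac18Z^{\mu-1}\int\kappa^\mu\psi^2v^q\,dx .
\]
So $dV\ge B\,dt+dM$ for a suitable $c_1$. By It\^o's formula, the drift of $F(V)$ is at least
\[
F'(V)\Big(B-\frac{3Y^2S}V\Big)\ge F'(V)\Big(B-\frac{24}7S\Big)\ge\frac12F'(V)B .
\]
The last assertion is the case $F(w)=-w^{-1/2}$.
\end{proof}

\subsection{Gaps close immediately}

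\begin{proposition}\label{prop_gap}
Suppose Assumptions~\ref{as_growth} and~\ref{as_weak} hold. For every bounded open interval $J\neq\emptyset$, we have $T_J=0$ almost surely on $\{X_0\ne0\}$.
\end{proposition}

\begin{proof}
Let $J=(a,b)$. There is nothing to prove on $\{X_0(J)>0\}$. By reflection, and by conditioning on each of countably many events in $\cF_0$, we may assume that for some constants $x_0<a$ and $y_1>0$,
\[
X_0(J)=0,\qquad X_0([x_0,a])\ge y_1,\qquad Z_0\le1/y_1\qquad\text{a.s.}
\]
Extend $\rho$ as a constant beyond $z_0$, and replace it by $\rho\wedge1$. The two monotonicity conditions and the divergence of the integral are preserved, and the former imply that $\rho$ is continuous. By Assumption~\ref{as_growth},
\begin{equation}\label{eq_sigglobal}
\sigma(z)^2\le z^{m+1}/\rho(z)+Cz^q,\qquad z>0 .
\end{equation}

\textbf{Step 1: the weight.} Fix $y_0\in(0,y_1)$ and $L>1/y_1$, and let $\Lambda\ge1$. Define
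\[
g(s)=\int_s^{s+1}\rho(y_0e^{-w_+})\,dw,\qquad\Gamma(s)=x_0+\frac1\Lambda\int_0^sg(w)\,dw .
\]
The function $g$ is $C^1$ with values in $(0,1]$, and it is constant on $(-\infty,-1]$. It is non-increasing, and $e^sg(s)$ is non-decreasing, so $-g\le g'\le0$. Also $g(s)\le\rho(y_0e^{-s})$. The divergence in Assumption~\ref{as_weak} gives $\int_0^\infty g=\infty$, so $\Gamma$ is a bijection of $\R$. Let $\ell=\Gamma^{-1}$. Then $\kappa=\Lambda/g(\ell)$ and $\kappa'=-\kappa^2g'(\ell)/g(\ell)$. Thus \eqref{eq_kappa} holds, and
\begin{equation}\label{eq_weight}
\kappa\ge\Lambda,\qquad\kappa\,\rho(y_0/\psi)\ge\Lambda .
\end{equation}
Since $\psi\ge1$ on $[x_0,a]$, we have $Y_0\ge y_1$. Let
\[
\tau=T_J\wedge\inf\{t:Y_t\le y_0\text{ or }Z_t\ge L\}.
\]

\textbf{Step 2: the drift dominates the noise.} Put $z=y_0/\psi(x)$. Treating the cases $v\ge z$ and $0<v<z$ separately, and then using \eqref{eq_weight},
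\[
\frac{v^{m+1}}{\rho(v)}\le\frac{v^{m+1}+zv^m}{\rho(z)}\le\frac\kappa\Lambda\Big(v^{m+1}+\frac{y_0}\psi v^m\Big).
\]
Before $\tau$ we have $y_0\le Y$ and $Z\le L$, and also $\kappa\le\kappa^2$. So \eqref{eq_sigglobal} gives
\[
S\le\Lambda^{-1}(G+YA)+C\int\psi^2v^qdx\le\big(12\Lambda^{-1}+CL^{1-\mu}\Lambda^{-\mu}\big)B .
\]
For large $\Lambda$ this is at most $B/7$, and Proposition~\ref{prop_V} applies on $[0,\tau]$. Then $V^{-1/2}_{t\wedge\tau}$ is a bounded supermartingale, so
\begin{equation}\label{eq_nofall}
\bP(\tau<\infty,\ Y_\tau\le y_0)\le y_0\,\E[V_0^{-1/2}]\le2y_0/y_1 .
\end{equation}

\textbf{Step 3: the front.} Let $s(w)=\log(\sqrt w/(2L))$ and $F(w)=\Gamma(s(w))$. Then $F'(w)=g(s(w))/(2\Lambda w)$, and $g'\ge-g$ gives $F''(w)\ge-\frac32F'(w)/w$. Put $\kappa_*=\Lambda/g(s(V))$, so that $\kappa_*\ge\Lambda$ and $F'(V)=1/(2V\kappa_*)$.

Before $\tau$, consider the set $U=\{x\le a:\psi(x)\ge Y/(2L)\}$. Since $Z\le L$, we have $\int_U\psi v\,dx\ge Y/2$. On $U$ we have $\ell\ge s(V)$, and hence $\kappa\ge\kappa_*$. Using $\xi_1+\xi_2\ge\xi_1^m\xi_2^{1-m}$ for $\xi_1,\xi_2\geq 0$, we obtain
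\[
B\ge Y\int_U\psi\Big(\kappa_*^2v^m+\frac{\kappa_*}{24L}v^{m+1}\Big)dx\ge\frac{Y\kappa_*^{1+m}}{(24L)^{1-m}}\int_U\psi v\,dx\ge\frac{V\kappa_*^{1+m}}{2(24L)^{1-m}} .
\]
Therefore $\frac12F'(V)B\ge\frac18(24L)^{m-1}\Lambda^m$.

On $[0,\tau]$ we have $y_0/2\le\sqrt V\le\psi(a)L$. Since $0<\Gamma'\le1$, this gives
\[
x_0-|\log(y_0/(4L))|\le F(V)\le a .
\]
These bounds do not involve $\Lambda$. Proposition~\ref{prop_V} and optional stopping now give $\E[\tau]\le C\Lambda^{-m}$, with $C$ independent of $\Lambda$. With \eqref{eq_nofall} and \eqref{eq_max}, we get for every $t>0$
\[
\bP(T_J>t)\le\frac C{t\Lambda^m}+\frac{2y_0}{y_1}+\frac1{y_1L}.
\]
Let $\Lambda\to\infty$, and then $y_0\to0$ and $L\to\infty$.
\end{proof}

\section{Proof of main results}\label{s_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_compact}]
Since $\rho$ is monotone, Assumption~\ref{as_strong} gives $\sum_j\rho(2^{-j}z_0)<\infty$. So Proposition~\ref{prop_chain} applies with $h=z_0$ for all large $r$. Letting $r\to\infty$ shows that $\cR<\infty$ almost surely.

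For extinction, let $\theta\in(0,1)$, and take $r\ge\rho(z_0)/\theta$ so large that $I=[-r/2,r/2]$ contains $\supp X_0$. Let $\tau=T_{r/2}\wedge\inf\{t:Z_t\ge\theta z_0r\}$. Before $\tau$, the processes attached to $I$ satisfy $y=Y=Z$. Lemma~\ref{lem_lower}, and Lemma~\ref{lem_window} with $p=1-m$, give
\[
\tfrac14\theta^{-m}r^{-1-m}\,\E[\zeta\wedge\tau\wedge T]\le C\big(Z_0^{1-m}+r^{-1-m}\,\E[\zeta\wedge\tau\wedge T]\big),\qquad T<\infty .
\]
Fix $\theta$ so small that the last term can be absorbed, and let $T\to\infty$. Then $\E[\zeta\wedge\tau]<\infty$, so $\zeta<\infty$ almost surely on $\{\tau=\infty\}$. By the first part and \eqref{eq_max}, $\bP(\tau=\infty)\to1$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_full}]
Continuity of $Z$ gives $\zeta>0$. Apply Proposition~\ref{prop_gap} to $(X_{s+t})_{t\geq0}$, for all rational $s\ge0$ and all open intervals $J$ with rational endpoints. Almost surely, for each such $J$, the open set $\{t<\zeta:X_t(J)>0\}$ has every rational $s\in[0,\zeta)$ in its closure. So it is dense in $[0,\zeta)$. We conclude with Baire's theorem, as is done for lattice systems in \cite{HO26}: the intersection of these countably many sets is a dense $G_\delta$ subset of $[0,\zeta)$, and $\supp X_t=\R$ at each of its points. Since $X_t=0$ for $t\ge\zeta$, the description of $\cG$ follows.
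\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
Let $\nu=m+1-2\gamma$, so that $\alpha=1+1/\nu$. Assumption~\ref{as_strong} holds with $\rho(z)=z^\nu$ and any $z_0$. We may assume $X_0\neq0$, and we take $R$ so large that $\supp X_0\subset[-R,R]$. Write $\pi(R)=\bP(\cR>R)$.

\textbf{Upper bound.} Condition \eqref{eq_rh} holds with $r=2R$ and $h=cR^{1/\nu}$, and then $hr=2cR^\alpha$. For $\eps>0$ and $T<\infty$, let $E=\{T_R\le T,\ Z_{T_R}\le\eps R^\alpha\}$. Apply Proposition~\ref{prop_chain} to the solution $(\one_EX_{(T_R\wedge T)+t})_{t\ge0}$. This gives $\bP(E\cap\{\cR>8R\})\le C\eps^p\,\bP(E)$. Letting $T\to\infty$ and using \eqref{eq_max},
\[
\pi(8R)\le\frac{Z_0}{\eps R^\alpha}+C\eps^p\pi(R).
\]
Choose $\eps$ with $C\eps^p=8^{-\alpha}/2$. Then $(8R)^\alpha\pi(8R)\le CZ_0+\frac12R^\alpha\pi(R)$, and iteration gives the upper bound.

\textbf{Lower bound.} Use Proposition~\ref{prop_V} with $J=(R,R+1)$, $\ell(x)=x/R$ and any admissible $q$. Note that $T_R\le T_J$. For $t\le T_R$ the mass lies in $[-R,R]$, where $e^{-1}\le\psi\le e$. Hence $Z/3\le\sqrt V\le3Z$. Let $P=(2R)^{-1}\int u^{m+1}dx$. By Jensen's inequality, $P\ge(Z/(2R))^{m+1}$ and
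\[
\frac1{2R}\int u^{2\gamma}dx\le P^{2\gamma/(m+1)}\le P\Big(\frac Z{2R}\Big)^{-\nu}.
\]
It follows that $S\le e^4R\,(Z/(2R))^{-\nu}G$. So there is $C_1=C_1(m,\gamma)$ such that $S\le G/84\le B/7$ whenever $t\le T_R$ and $Z_t\ge z_R:=C_1R^\alpha$.

Take $R$ so large that $18z_R>Z_0$. Let $\tau_1$ be the time at which $Z$ hits $18z_R$, and let $\tau_2$ be the first time after $\tau_1$ at which $Z=z_R$. By Theorem~\ref{thm_compact}, the local martingale $Z$ reaches zero. Hence $\bP(\tau_1<\infty)=Z_0/(18z_R)$, and $\tau_2<\infty$ on $\{\tau_1<\infty\}$. On $\{\tau_1<T_R\}$, the process $V^{-1/2}$ is a bounded supermartingale on $[\tau_1,\tau_2\wedge T_R]$. Therefore
\[
\frac1{3z_R}\,\bP(\tau_2\le T_R\mid\cF_{\tau_1})\le V_{\tau_1}^{-1/2}\le\frac1{6z_R}.
\]
So on this event $T_R<\tau_2<\infty$ with conditional probability at least $1/2$. On the event $\{T_R\le\tau_1<\infty\}$, the time $T_R$ is finite as well. We conclude that
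\[
\pi(R)\ge\frac12\,\bP(\tau_1<\infty)=\frac{Z_0}{36C_1R^\alpha}.\qedhere
\]
\end{proof}

\end{document}
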